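# Beyond random probing: limit laws for SIMD hash tables with overlapping groups and general probe sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nicaud and Rotondo determined the occupancy profile, the overflow bits and the search costs of a SIMD hash table with disjoint groups and fully random probes. We extend their theorem in two directions. First, we solve the model with overlapping groups, which they left open, in closed form. Second, in both layouts we replace random probing by a weak condition: the difference between two probe positions of a key has no large atom. For disjoint groups this condition is also necessary. As consequences, double hashing with $K$ step sizes has excess cost $K^{-1+o(1)}$, and overlapping groups strictly beat every disjoint-group scheme in our model for successful searches. We also prove a law of large numbers for quadratic probing at every load below one.

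## 1. Previous results

A SIMD hash table examines a group of $b$ slots in one probe. It may keep $d$ overflow bits per group to shorten unsuccessful searches.

Nicaud and Rotondo [NR], building on Larson [La] and Martini and Burkhard [MB], proved that the state and costs of such a table follow explicit curves with high probability. Their result holds up to any fixed load $\theta<1$, with normalized error $O(n^{-1/2+\eta})$ for every $\eta>0$. It assumes that the groups are disjoint and that every probe uses a fresh random position and a fresh random bit. They single out overlapping groups as a case where "new ideas will be required".

Beyond that model, the best results I know are these.

- **Double hashing.** For $b=1$ without overflow bits, it has asymptotically the expected cost of uniform probing [GS, LM]. So do probe sequences that are nearly pairwise independent and uniform on the whole table [SS].
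- **Optimality.** For $b=1$, uniform probing asymptotically minimizes the successful search cost [Yao].
- **Fixed offsets.** Following [KX], Guo, Pettie and Wan [GPW] bounded the expected insertion cost at load $1-\varepsilon$ by $1+2\varepsilon^{-2}$. Hu et al. [H+] proved $\varepsilon^{-1-o(1)}$ for quadratic probing. Both are upper bounds for $b=1$. Limit laws are known for linear probing with disjoint buckets [JV].
- **Overlap.** It is known to raise the load threshold of cuckoo hashing [LP, Wa], which is a different algorithm.

## 2. Model and results

### The model

Fix $b,d\ge1$. The table has $n$ cells indexed by $\mathbb Z_n$. Each cell holds up to $a$ keys, so the capacity is $N=an$. The *group* at position $x$ is $W_x=\{x,\dots,x+w-1\}$. Each position owns $d$ overflow bits, initially zero. There are two layouts, both with $aw=b$:

- **aligned:** $(a,w)=(b,1)$, as in [NR];
- **overlapping:** $(a,w)=(1,b)$.

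Each key independently draws three independent objects:

- a uniform home $H\in\mathbb Z_n$;
- an ordering $\xi=(\xi_0=0,\xi_1,\dots,\xi_{n-1})$ of $\mathbb Z_n$;
- marks $\kappa=(\kappa_0,\kappa_1,\dots)$, each uniform on $\{1,\dots,d\}$, with arbitrary dependence. For example, they may all be equal.

The law of $(\xi,\kappa)$ is called the *scheme*. It may depend on $n$.

Probe $j$ of an insertion examines $x=H+\xi_j$. If $W_x$ is not full, the key enters its first non-full cell. Otherwise bit $\kappa_j$ of $x$ is set and probing continues. A key that arrives at a full table is discarded. An unsuccessful search stops at the first probe whose bit $\kappa_j$ is zero, or after $n$ probes.

After $k$ insertions we consider the following statistics.

- $U_i$ is the number of groups containing exactly $i$ keys.
- $V_j$ is the number of full groups with exactly $j$ bits set.
- $R$ is the total number of probes made, so $R/k$ is the average successful search cost.
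- $I$ and $S$ are the expected costs, given the table, of a further insertion and of an unsuccessful search.

Explicitly,
$$I=\sum_{j=0}^{n-1}\Pr\big(W_{H+\xi_i}\text{ is full for all }i<j\mid\text{table}\big).\tag{1}$$
The formula for $S$ has "bit $\kappa_i$ of $H+\xi_i$ is set" in place of "$W_{H+\xi_i}$ is full". Each of its terms is at most the corresponding term of (1). Without overflow bits, an unsuccessful search costs $I$.

The relevant parameter of a scheme is
$$\delta=\max_{j\ge1}\frac{\beta_j}{j},\qquad\text{where}\qquad \beta_j=\max_{i<j,\ z\in\mathbb Z_n}\Pr(\xi_j-\xi_i=z).$$
We always have $1/n\le\delta\le1$. A uniform ordering has $\delta=1/(n-1)$, and fixed offsets have $\delta=1$.

In double hashing $\xi_j=j\xi_1$. If $\xi_1$ is uniform on any set of $K$ units modulo $n$, then $\delta=1/K$, because $(j-i)\xi_1=z$ has at most $j$ solutions. Bounded $K$ arises when the step is derived from a short fingerprint.

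### The limit functions

Write $\pi_i(s)=e^{-s}s^i/i!$. For the **aligned** layout put
$$c(s)=\frac1b\sum_{i<b}(b-i)\pi_i(s),\qquad u_i=\pi_i\quad(i<b),\qquad u_b=1-\sum_{i<b}\pi_i .$$

For the **overlapping** layout put
$$c(s)=\exp\Big(-bs+\sum_{g=1}^{b-1}\frac{b-g}{g^2}\Pr\big(\mathrm{Poi}(gs)\ge g\big)\Big).\tag{2}$$
Then put $u_{b-r}=m_{r-1}-2m_r+m_{r+1}$ for $0\le r\le b$, where
$$m_{-1}=1+bc,\qquad m_0=bc,\qquad m_r(s)=c(s)\sum_{g=r}^{b-1}(b-g)\frac rg\,\pi_{g-r}(gs)\quad(r\ge1).\tag{3}$$

In both layouts, define $\lambda(t)$ by $c(\lambda(t))=1-t$, and set
$$v_j(s)=\binom dj\int_0^s\big(1-e^{-(s-\tau)/d}\big)^je^{-(d-j)(s-\tau)/d}\,u_b'(\tau)\,d\tau,\qquad p=\sum_{j=0}^d\frac jd\,v_j.\tag{4}$$
In the aligned layout, evaluating at $s=\lambda(t)$ gives the functions of [NR].

### Results

Implied constants depend only on $b$ and $d$, and on the load when it is declared fixed. "W.h.p." means with probability $1-n^{-\omega(1)}$, uniformly over schemes.

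**Theorem 1 (main theorem).** For either layout and every scheme, the following holds w.h.p. simultaneously for all $0\le k<N$. With $\varepsilon=1-k/N$ and $s=\lambda(k/N)$, each of
$$\frac{U_i}n-u_i(s),\qquad\frac{V_j}n-v_j(s),\qquad\frac Rn-s,\qquad I-\frac1{1-u_b(s)},\qquad S-\frac1{1-p(s)}$$
is
$$O\Big(\varepsilon^{-20}\,\delta\log^{10}(2/\delta)+\varepsilon^{-10}\,n^{-1/2}\log^{10}n\Big).$$

This implies the limit theorems of [NR], as shown at the end of Section 6. When $\delta=O(1/n)$, it also covers loads up to $1-n^{-1/21}$.

**Theorem 2 (converse).** Consider the aligned layout. Fix $t\in(0,1)$ and let $k=\lfloor tN\rfloor$. There are constants $\gamma_0,\gamma_1,\ldots>0$, depending only on $b$ and $t$, such that for every scheme, w.h.p.,
$$\frac Rn\ \ge\ \lambda(t)+\max\Big\{\gamma_0\sum_z\Pr(\xi_1=z)^2,\ \max_{j\ge1}\gamma_j\beta_j^2\Big\}-O\big(n^{-1/2}\log^{10}n\big).$$

Two consequences follow in the aligned layout.

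- **A sequence of schemes obeys the formulas of [NR] if and only if $\delta\to0$.** For necessity, note that $\delta\ge\delta_0$ forces $\beta_j\ge\delta_0$ for some $j\le1/\delta_0$.
- For double hashing with any $K$ step sizes as above, $R/n-\lambda(t)$ lies between $\Omega(1/K)$ and $O(\log^{10}(2K)/K)$, up to $o(1)$. So the dependence on $\delta$ in Theorem 1 is optimal up to logarithmic factors.

**Theorem 3 (overlap is strictly better).** Let subscripts indicate the layout. For $b\ge2$ and $0<t<1$,
$$b\lambda_{\rm ov}(t)<\lambda_{\rm al}(t).$$
Hence, at every fixed load, an overlapping table with $\delta\to0$ has a strictly smaller asymptotic successful search cost than an aligned table with any scheme. As $\varepsilon=1-t\to0$,
$$b\lambda_{\rm ov}(t)=\log\frac1\varepsilon+\sum_{g=1}^{b-1}\frac{b-g}{g^2}+o(1),$$
$$\lambda_{\rm al}(t)=\log\frac1\varepsilon+(b-1)\log\log\frac1\varepsilon-\log b!+o(1).$$

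**Theorem 4 (fixed offsets).** Let $r_0=0,r_1,\dots$ be distinct integers, for instance $r_j=j(j+1)/2$. Suppose that for each $j$ and all large $n$, we have $\xi_j\equiv r_j\pmod n$ and the law of $(\kappa_0,\dots,\kappa_j)$ does not depend on $n$. Fix $t<1$ and let $k=\lfloor tN\rfloor$. Then, in either layout, $U_i/n$, $V_j/n$, $R/n$, $I$ and $S$ converge in probability to finite constants.

By Theorem 2, the aligned limit of $R/n$ in Theorem 4 is strictly larger than $\lambda(t)$ for every $t>0$. I do not obtain it in closed form. As in [NR], cost means the number of probes, and there are no deletions.

The proof of Theorem 1 has three steps. We solve an ideal table driven by Poisson probes. We then show that the probes of a real table are locally almost Poisson. Finally we prove concentration.

## 3. The ideal table

The *ideal table* has cells indexed by $\mathbb Z$. Each position receives probes as an independent rate-one Poisson process, with independent uniform marks. A probe at $x$ adds a key to the first non-full cell of $W_x$. If $W_x$ is full, it sets the marked bit of $x$ instead. The *local state* at $x$ consists of the loads of the cells of $W_x$ and the bits of $x$.

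A *chain of length $L$ from $x$* is a sequence of probes with strictly decreasing times, at positions $x_1,\dots,x_L$, such that $|x_i-x_{i-1}|<w$ for all $i$, where $x_0=x$.

The outcome of a probe is determined by the outcomes of earlier probes at distance less than $w$. Consequently, the probes within distance $Lw$ of $x$ determine whether there is a chain of length $L$ from $x$. If there is none, they also determine the local state at $x$.

The expected number of such chains up to time $s$ is at most
$$\frac{(2ws)^L}{L!}\le e^{-L}\qquad\text{when }L\ge2e^2ws.\tag{5}$$
In particular, the ideal table is well defined.

**Proposition 5.** In the ideal table at time $s$:

- the expected fraction of free slots is $c(s)$;
- a group holds $i$ keys with probability $u_i(s)$;
- a group is full with $j$ bits set with probability $v_j(s)$;
- a given bit is set with probability $p(s)$.

*Proof.* Define $c$ and $u_i$ by these descriptions. We derive the formulas of Section 2.

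Cell $0$ receives keys at expected rate $\sum_x\Pr(0\text{ is the first non-full cell of }W_x)$. By shift invariance this equals $1-u_b$. Also, the expected number of free slots in a group is $bc$, which is at most $b(1-u_b)$. Thus
$$c'=-\frac{1-u_b}{a},\qquad 1-u_b\ge c.\tag{6}$$

In the aligned layout a cell holds $\min(\mathrm{Poi}(s),b)$ keys, which gives the stated $c$ and $u_i$.

Now take the overlapping layout. Let $Y$ be the number of free cells in a group. For $r\ge1$, the variable $(Y-r)^+$ counts the pairs of free cells $x<x+g$ in the group that have exactly $r-1$ free cells between them. We compute the probability of such a pair for $g<b$.

The event that $x$ is free at time $s$ has probability $c(s)$ and depends only on probes at positions $\le x$. On this event, none of those probes has placed a key beyond $x$. Moreover, every probe starting in $\{x+1,\dots,x+g\}$ can reach $x+g$. So this segment evolves as ordinary linear probing, driven by independent $\mathrm{Poi}(s)$ probe counts $A_1,\dots,A_g$. These counts are independent of the event that $x$ is free.

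We use the standard random walk description of linear probing (see [CL]). Let $\zeta_i=\sum_{l\le i}(A_l-1)$, with $\zeta_0=0$. By induction, the number of keys passing beyond $x+i$ is $\zeta_i-\min_{l\le i}\zeta_l$. Thus $x+i$ is free exactly when $\zeta$ reaches a new strict minimum at step $i$. The $r$-th free cell after $x$ therefore corresponds to the first visit to $-r$.

The hitting time theorem [HK] says that a walk with i.i.d. integer steps $\ge-1$ first visits $-r$ at step $g$ with probability $\frac rg\Pr(\zeta_g=-r)$. Here this equals $\frac rg\pi_{g-r}(gs)$.

A group contains $b-g$ pairs at distance $g$, so $\mathbb E(Y-r)^+$ is the function $m_r$ in (3). The cases $r=0$ and $r=-1$ are immediate. Second differences in $r$ give the law of $Y$. In particular $1-u_b=m_0-m_1$, and (6) becomes
$$\frac{c'(s)}{c(s)}=-b+\sum_{g=1}^{b-1}\frac{b-g}{g}\,\pi_{g-1}(gs).$$
Since $\frac d{ds}\Pr(\mathrm{Poi}(gs)\ge g)=g\,\pi_{g-1}(gs)$ and $c(0)=1$, integration gives (2).

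In either layout, the time at which $W_0$ fills is a stopping time with distribution function $u_b$. After it, the $d$ bits of position $0$ are set independently, each at rate $1/d$. This gives (4), and the formula for $p$ follows by symmetry. ∎

The function $c$ is positive, and by (6) it decreases strictly from $1$ to $0$. So $\lambda$ is well defined, and $\lambda(1-\varepsilon)\le a\log(1/\varepsilon)$. We also have $p\le u_b$. A local state changes at rate at most $2w$, so $u_i$, $v_j$ and $p$ are $2w$-Lipschitz.

## 4. Monotonicity and a covariance bound

We return to the real table. Let $X_y$ be the load of cell $y$. We will use two modified tables:

- in the *$J$-truncated* table, a key is discarded after $J$ failed probes;
- in the *sink* table, cell $0$ has unlimited capacity.

**Lemma 6.**

(a) Add one key anywhere in the insertion sequence. At every later moment, the load vector is either unchanged or larger by one in a single cell. Every old key still makes all the probes it made before. This also holds in the modified tables.

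(b) Given the same keys, the loads in a modified table are at most those in the real table, except at cell $0$ of the sink table.

*Proof.* Each key enters the first non-full cell of a list determined by the key.

For (a), suppose that the two runs differ by one key in cell $y$. The next key behaves identically in both, unless it enters $y$ in the smaller table and finds $y$ full in the larger. In that case it continues along its list, and the difference moves to another cell or disappears.

For (b), use induction. Suppose a key enters a cell $y$, other than the sink, in the modified table. All earlier cells of its list are full there, hence full in the real table. So in the real table the key also enters $y$, unless $y$ is already full. ∎

In the *Poisson model*, keys arrive at rate $N$, and $\mathcal N_t$ is the number of arrivals by time $t$. Shift invariance gives $\mathbb EX_y(t)\le at$.

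Call a random variable *increasing* if adding a key never decreases it. The Harris–FKG inequality for Poisson processes [LaP, Theorem 20.4] says that square-integrable increasing variables have nonnegative covariance. Hu et al. [H+] used this inequality to bound the sum of the covariances between slots. We need a version of their bound for arbitrary increasing variables.

**Lemma 7.** Let $G_t$ be a fixed function of the ordered list of keys that have arrived by time $t$. Suppose it is increasing and grows at most linearly in $\mathcal N_t$. Then every $\operatorname{Cov}(G_t,X_y(t))$ is nonnegative, and
$$\sum_y\operatorname{Cov}(G_t,X_y(t))\le t\,\frac d{dt}\mathbb EG_t .$$

*Proof.* Each $X_y$ is increasing, and so is $\mathcal N_t-\sum_yX_y=(\mathcal N_t-N)^+$. Hence the terms are nonnegative and their sum is at most $\operatorname{Cov}(G_t,\mathcal N_t)$. This covariance equals $t\frac d{dt}\mathbb EG_t$, because $t\frac d{dt}\pi_k(Nt)=(k-Nt)\pi_k(Nt)$. ∎

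From now on write
$$t=1-\varepsilon,\qquad \rho=e^{-\varepsilon^2/2},\qquad\text{so that}\qquad \frac1{1-\rho}\le3\varepsilon^{-2}.$$
For fixed offsets and $b=1$, the next bound is due to [GPW]. Lemma 7 gives a short proof in our setting.

**Lemma 8.** In the Poisson model, a given set $B$ of cells is full at time $t$ with probability at most $\rho^{|B|}$.

*Proof.* Let $f(\tau)$ be the probability that $B$ is full at time $\tau\in(0,1]$. For $y\in B$,
$$\operatorname{Cov}(\mathbf 1_{B\text{ full}},X_y)=f(\tau)\,(a-\mathbb EX_y)\ge f(\tau)(1-\tau).$$
Lemma 7 gives $f'/f\ge|B|(1-\tau)$. Integrate from $t$ to $1$ and use $f(1)\le1$. ∎

The first $j$ groups of a key cover at least $j$ cells. So up to time $t$, a fresh key fails its first $j$ probes with probability at most $\rho^j$. Keys are discarded only when all cells are full, so
$$at-a\rho^n\le\mathbb EX_y(t)\le at.\tag{7}$$

## 5. Probes are locally Poisson

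We stay in the Poisson model. For a given table, define
$$\Lambda_{x,j}=\Pr_\xi\big(W_{x+\xi_i-\xi_j}\text{ is full for all }i<j\big),\qquad\Lambda_x=\sum_{j=0}^{n-1}\Lambda_{x,j}.$$
These variables are increasing, and $\mathbb E\Lambda_{x,j}\le\rho^j$ up to time $t$.

Given the past, probes arrive at $x$ at rate $a\Lambda_x$, with uniform marks. Put
$$\ell(\tau)=a\,\mathbb E\Lambda_x(\tau),\qquad\sigma=\int_0^t\ell(\tau)\,d\tau=\frac{\mathbb ER(t)}n.$$
Both $\sigma$ and $\ell(\tau)$, for $\tau\le t$, are at most $3a\varepsilon^{-2}$.

**Lemma 9.** Let $T\subseteq\mathbb Z_n$. Let $\Pi_\tau$ be the set of triples (time, position, mark) of the probes made at positions in $T$ up to time $\tau$. Let $\Pi^*$ be a Poisson process over the time interval $[0,t]$, with rate $\ell(\tau)$ at each position of $T$ and independent uniform marks. Then for every integer $J\ge1$,
$$d_{\rm TV}(\Pi_t,\Pi^*)=O\big(\varepsilon^{-2}(|T|^2J^3\delta+|T|\rho^J)\big).$$

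The proof combines a comparison of intensities, in the spirit of Brown [Br], with Newman's method of bounding covariances by those of increasing variables [Ne].

*Proof.* Fix a measurable set $E$ of configurations, and define
$$g_\tau(\omega)=\Pr\big(\omega\cup\Pi^*|_{(\tau,t]}\in E\big),$$
$$D_xg_\tau(\omega)=\frac1d\sum_{h=1}^dg_\tau\big(\omega\cup\{(\tau,x,h)\}\big)-g_\tau(\omega).$$
Conditioning on the first point after $\tau$ shows that $g_\tau(\omega)$ is absolutely continuous in $\tau$, with
$$\partial_\tau g_\tau=-\ell(\tau)\sum_{x\in T}D_xg_\tau .$$
As $\tau$ goes from $0$ to $t$, the quantity $\mathbb Eg_\tau(\Pi_\tau)$ goes from $\Pr(\Pi^*\in E)$ to $\Pr(\Pi_t\in E)$. We bound its total change.

*Step 1: keys that probe $T$ more than once.* Suppose an arriving key makes $r$ probes in $T$. Replace the resulting jump of $g_\tau$ by the sum of the jumps that these probes would cause separately. The error is zero if $r\le1$, and at most $r+1\le3(r-1)$ otherwise.

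Write $r=r_1+r_2$, where $r_1$ counts the probes of index less than $J$. Then $(r-1)^+\le\binom{r_1}2+r_2$. Moreover,
$$N\,\mathbb E\binom{r_1}2\le a\sum_{i<j<J}\ \sum_{x,y\in T}\Pr(\xi_j-\xi_i=y-x)\le a|T|^2J^3\delta,$$
$$N\,\mathbb Er_2\le\frac{a|T|\rho^J}{1-\rho}.$$
Therefore, up to an error allowed by the lemma, $\Pr(\Pi_t\in E)-\Pr(\Pi^*\in E)$ equals
$$\int_0^t\sum_{x\in T}\mathbb E\big[(a\Lambda_x-\ell)\,D_xg_\tau(\Pi_\tau)\big]\,d\tau=a\int_0^t\sum_{x\in T}\sum_j\operatorname{Cov}\big(\Lambda_{x,j},D_xg_\tau(\Pi_\tau)\big)\,d\tau.\tag{8}$$

*Step 2: the covariances.* Fix $\tau$ and $x$. Write $D=D_xg_\tau(\Pi_\tau)\in[-1,1]$ and $Q=|\Pi_\tau|$.

By Lemma 6, adding a key can only add points to $\Pi_\tau$. So whenever it changes $D$, it increases $Q$ by at least one. Hence $2Q+D$ and $2Q-D$ are both increasing, and
$$|\operatorname{Cov}(\Lambda_{x,j},D)|\le2\operatorname{Cov}(\Lambda_{x,j},Q).$$

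For each fixed $\xi$, the variable
$$\sum_{i<j}\ \sum_{y\in W_{x+\xi_i-\xi_j}}X_y\ -\ \mathbf 1\{\text{these }j\text{ groups are all full}\}$$
is increasing. Take its covariance with $Q$, average over $\xi$, and apply Lemma 7:
$$\operatorname{Cov}(\Lambda_{x,j},Q)\le\sum_{i<j}\sum_y\Pr(y\in W_{x+\xi_i-\xi_j})\operatorname{Cov}(X_y,Q)\le wj^2\delta\,|T|\,\ell(\tau).$$

Use this bound for $j<J$. For $j\ge J$ use $|\operatorname{Cov}(\Lambda_{x,j},D)|\le2\rho^j$. Then (8) has absolute value at most
$$2b|T|^2J^3\delta\sigma+\frac{2a|T|\rho^J}{1-\rho}.$$
This proves the lemma. ∎

**Proposition 10.** In the Poisson model at time $t$, the expectations of $U_i/n$, $V_j/n$, $R/n$, $I$ and $S$ differ from the values in Theorem 1, at $s=\lambda(t)$, by $O(\varepsilon^{-20}\delta\log^{10}(2/\delta))$.

*Proof.* Let $J=\lceil100b\,\varepsilon^{-2}\log(2/\delta)\rceil$. Then $e^{-J}\le\rho^J\le\delta$ and $J\ge2e^2w\sigma$. We prove the bound $O(J^{10}\delta)$.

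All the quantities being compared are $O(\varepsilon^{-2})=O(J)$. So we may assume that $J^9\delta$ is less than a small constant. Since $\delta\ge1/n$, this also makes $n$ much larger than $Jw$.

*Local states.* The real table is obtained from its probes by the rule of the ideal table, with simultaneous probes all evaluated against the state just before them.

Take at most $J$ positions, pairwise more than $2Jw$ apart. Apply Lemma 9 to the union $T$ of their radius-$Jw$ neighbourhoods, so $|T|=O(J^2)$. Under $\Pi^*$ these neighbourhoods are independent. After a deterministic time change, each carries the probes of the ideal table up to time $\sigma$. Using (5) with $L=J$, we obtain:

> $(\ast)$ The local states at these positions are within total variation distance $O(J^8\delta)$ of independent copies of the ideal local state at time $\sigma$.

*Identifying $\sigma$.* Apply $(\ast)$ to one position and use (7). This gives
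$$c(\sigma)=\varepsilon+O(J^8\delta)\ge\varepsilon/2.$$
By (6), $|c'|\ge\varepsilon/(2a)$ between $\sigma$ and $\lambda(t)$. Hence
$$|\sigma-\lambda(t)|=O(J^9\delta).$$
This settles $R$. Together with $(\ast)$ and the Lipschitz property, it also settles $U_i$ and $V_j$.

*Search costs.* The first $J$ positions of a fresh key are pairwise more than $2Jw$ apart, except with probability $O(J^4\delta)$. So for $j<J$, the $j$-th term of (1) has mean $u_b(\sigma)^j+O(J^8\delta)$. The $j$-th term of $S$ has mean $p(\sigma)^j+O(J^8\delta)$, whatever the marks of the searched key.

The terms with $j\ge J$ contribute $O(J\delta)$. So do the tails of the two geometric series, since $p(\sigma)\le u_b(\sigma)\le1-\varepsilon/2\le\rho$ by (6). Therefore
$$\mathbb EI=\frac1{1-u_b(\sigma)}+O(J^9\delta),\qquad \mathbb ES=\frac1{1-p(\sigma)}+O(J^9\delta).$$
Replacing $\sigma$ by $\lambda(t)$ costs $O(\varepsilon^{-2}J^9\delta)=O(J^{10}\delta)$. ∎

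## 6. Concentration and the proof of Theorem 1

The next result needs no assumption on $\delta$.

**Proposition 11.** Let $F$ be one of $U_i$, $V_j$, $R$, $nI$, $nS$. W.h.p., its value after $k=\lfloor tN\rfloor$ insertions is within $O(\varepsilon^{-10}\sqrt n\log^{10}n)$ of its mean in the Poisson model at time $t$.

*Proof.* Let $M=\lceil\varepsilon^{-2}\log^2n\rceil$. We prove the bound $O(M^5\sqrt n)$. It is trivial if $M>\sqrt n$, so assume otherwise.

*Truncation.* Let $\hat F$ be the statistic of the $M$-truncated table, with the sums defining $I$ and $S$ restricted to $j<M$.

Since $\Pr(\mathcal N_t\ge k)\ge1/2$, Lemma 8 also holds after at most $k$ insertions, with an extra factor $2$. So in both the fixed-$k$ model and the Poisson model:

- the probability that some key fails $M$ probes is at most $2N\rho^M$;
- the omitted terms of $I$ and $S$ have expected sum at most $2n\rho^M$.

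We have $\rho^M=n^{-\omega(1)}$, and every statistic is at most $n(n+\text{number of keys})$. By Cauchy–Schwarz, $\mathbb E|F-\hat F|=n^{-\omega(1)}$ in both models.

*Comparing means.* Changing one cell or one bit changes $n\hat I$ and $n\hat S$ by $O(M^2)$. Indeed, for each $\xi$ and each pair $i<j<M$, at most $w$ homes are affected. The same change alters $\hat U_i$ and $\hat V_j$ by $O(1)$.

Appending a key therefore changes any $\hat F$ by $O(M^3)$. So the means of $\hat F$ in the two models differ by $O(M^3\,\mathbb E|\mathcal N_t-k|)=O(M^3\sqrt n)$.

*Concentration for fixed $k$.* Let $\hat F^{(i)}$ be the value obtained when key $i$ is omitted. By Lemma 6, the two load vectors always differ in at most one cell. A later key behaves differently only if that cell lies in one of its first $M$ groups. This has conditional probability at most $wM/n$.

The number $Z$ of such keys is therefore dominated by a binomial variable of mean $bM$, so $\|Z\|_q=O(M+q)$. The two runs differ in $O(M(Z+1))$ probes and bits. Taking $q=\log^2n\le M$, we get
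$$\|\hat F-\hat F^{(i)}\|_q=O(M^4).$$

Let $\Delta_i$ be the Doob martingale differences of $\hat F$. Since $\hat F^{(i)}$ does not depend on key $i$, we have $\|\Delta_i\|_q\le2\|\hat F-\hat F^{(i)}\|_q$. Burkholder's inequality [Bu] states that $\|\sum\Delta_i\|_q\le(q-1)\|(\sum\Delta_i^2)^{1/2}\|_q$ for $q\ge2$. Hence
$$\|\hat F-\mathbb E\hat F\|_q\le q\Big(\sum_i\|\Delta_i\|_q^2\Big)^{1/2}=O(M^5\sqrt n).$$
By Markov's inequality, the deviation exceeds $e$ times this bound with probability at most $e^{-q}=n^{-\omega(1)}$. ∎

**Proof of Theorem 1.** Combine Propositions 10 and 11 at $t=k/N$, and take a union bound over $k$. ∎

**Recovering the model of [NR].** There, probes are drawn with replacement and the load is at most a fixed $\theta<1$. Skipping repeated positions gives a uniform ordering, with $\delta=1/(n-1)$, and leaves the loads unchanged.

Each probe succeeds with probability at least $1-\theta$. So w.h.p. no key makes more than $\log^2n$ probes, and $O(\log^4n)$ keys repeat a position. Repeats therefore change $R$ and $V_j$ by $O(\log^6n)$. In that model,
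$$I=\Big(1-\frac{U_b}n\Big)^{-1},\qquad S=\Big(1-\sum_j\frac{jV_j}{dn}\Big)^{-1}.$$
Thus all five estimates hold there with error $O(n^{-1/2}\log^{10}n)$, in both layouts.

## 7. Proof of Theorem 2

We isolate one cell and use convexity, following the idea of Yao's proof [Yao]. Positive correlation lets us quantify the loss in Jensen's inequality. By Proposition 11, it suffices to bound $\sigma$ from below in the Poisson model.

**A mixed Poisson variable.** Let $X^\circ$ be the loads of the cells other than $0$ in the sink table. This is a Markov chain in its own right. Keys enter the sink at rate $b\Lambda_0(X^\circ)$, and they do not change $X^\circ$. Note that $\Lambda_0$ does not involve cell $0$, because the offsets are distinct.

So, given the path of $X^\circ$, the number $Z$ of keys in the sink at time $t$ is Poisson with mean
$$A=\sum_jA_j,\qquad A_j=b\int_0^t\Lambda_{0,j}(X^\circ(\tau))\,d\tau .$$
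Each $A_j$ is increasing and lies in $[0,bt]$, and $A_0=bt$. Lemma 6(b) gives $\mathbb EA\le\sigma$.

The real and sink tables agree until cell $0$ fills, so $X_0=\min(Z,b)$. Let
$$\mu(s)=bc(s)=\mathbb E(b-\mathrm{Poi}(s))^+.$$
Then $-1\le\mu'<0$ and $\mu''=\pi_{b-1}$. By (7),
$$\mathbb E\mu(A)=b-\mathbb EX_0\le\mu(\lambda(t))+b\rho^n.\tag{9}$$

**The convexity gap.** Fix $j\ge1$ and put $B=A-A_j$. By convexity,
$$\mu(A)\ge\mu(A_j+\mathbb EB)+\mu'(A_j+\mathbb EB)\,(B-\mathbb EB).$$
The last term has nonnegative mean by Harris–FKG, because $\mu'$ is an increasing function.

The variable $A_j+\mathbb EB$ lies in $[bt,\ bt+3b\varepsilon^{-2}]$. On this interval $\mu''\ge2\gamma$ for some $\gamma=\gamma(b,t)>0$. Hence
$$\mathbb E\mu(A)\ge\mu(\mathbb EA)+\gamma\operatorname{Var}A_j\ge\mu(\sigma)+\gamma\operatorname{Var}A_j .$$
Combine this with (9). We have $|\mu'|\le1$ everywhere, and $|\mu'|\ge\varepsilon$ on $[0,\lambda(t)]$ by (6). Whichever of $\sigma$ and $\lambda(t)$ is larger, it follows that
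$$\sigma\ge\lambda(t)+\gamma\operatorname{Var}A_j-b\rho^n/\varepsilon.\tag{10}$$

**Bounding the variance.** In this paragraph "full" refers to the sink table. For $y\ne0$, let $Y_y$ indicate that $y$ is full at time $t$. By Lemma 6(b) and (7), $\Pr(Y_y=0)\ge\varepsilon$.

A nonzero cell that is the home of at least $b$ keys is full. So for any set $C$ of $j$ nonzero cells containing $y$, and any $\tau\le t$,
$$\operatorname{Cov}(\mathbf 1_{C\text{ full at }\tau},Y_y)=\Pr(C\text{ full at }\tau)\Pr(Y_y=0)\ge\varepsilon\Pr(\mathrm{Poi}(b\tau)\ge b)^j.\tag{11}$$
If $y\notin C$, the covariance is still nonnegative. Put
$$h_j=b\varepsilon\int_0^t\Pr(\mathrm{Poi}(b\tau)\ge b)^j\,d\tau>0.$$

Some $y\neq0$ belongs to $\{\xi_i-\xi_j:i<j\}$ with probability at least $\beta_j$. For this $y$, (11) gives $\operatorname{Cov}(A_j,Y_y)\ge h_j\beta_j$. By Cauchy–Schwarz,
$$\operatorname{Var}A_j\ge h_j^2\beta_j^2.$$

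For $j=1$ we can say more. Write $A_1=\sum_y\Pr(\xi_1=-y)\,T_y$, where $T_y$ is $b$ times the time that $y$ spends full during $[0,t]$. The $T_y$ are increasing, so their covariances are nonnegative. By (11) and Cauchy–Schwarz, $\operatorname{Var}T_y\ge h_1^2$. Thus
$$\operatorname{Var}A_1\ge h_1^2\sum_z\Pr(\xi_1=z)^2 .$$
Substituting these two bounds into (10) proves the theorem. ∎

## 8. Proof of Theorem 3

In the ideal overlapping table at time $s>0$, delete all probes except those at positions $1,\dots,b$. By the argument of Lemma 6(a), this can only decrease loads.

Until cell $b$ is occupied, the remaining process agrees with circular linear probing on the cells $1,\dots,b$. That circular table has $(b-\mathrm{Poi}(bs))^+$ free cells and is rotation invariant. So after the deletion, cell $b$ is free with probability $c_{\rm al}(bs)$. This proves $c_{\rm ov}(s)\le c_{\rm al}(bs)$.

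The inequality is strict for $b\ge2$. With positive probability, the probes at positions $0,\dots,b$ are exactly $0,0,1,2,\dots,b-1$, in this order. On this event, cell $b$ is free after the deletion. Without the deletion, cell $1$ is full after the second of these probes, and the probe at $i\ge1$ leaves cell $i+1$ full. So cell $b$ is occupied.

Hence $c_{\rm ov}(s)<c_{\rm al}(bs)$, which gives $b\lambda_{\rm ov}(t)<\lambda_{\rm al}(t)$.

By Theorem 1, an overlapping table with $\delta\to0$ has $R/k\to\lambda_{\rm ov}(t)/t$. By Theorem 2, every aligned table has $R/k\ge\lambda_{\rm al}(t)/(bt)-o(1)$ w.h.p.

Finally, as $s\to\infty$,
$$c_{\rm ov}(s)\sim\exp\Big(-bs+\sum_{g=1}^{b-1}\frac{b-g}{g^2}\Big),\qquad c_{\rm al}(s)\sim\frac{s^{b-1}e^{-s}}{b!}.$$
Inverting these gives the two expansions. ∎

## 9. Proof of Theorem 4

By Proposition 11, it suffices to show that the Poisson means $\mathbb EF/n$ converge. Fix $J$, and let $F^J$ be the statistic truncated at $J$ as in Section 6. We first bound the truncation error uniformly in $n$.

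Run the real and the $J$-truncated table on the same keys. By Lemma 6(b), the truncated loads are at most the real loads. A key discarded by the truncated table also fails its first $J$ probes in the real table. So at any time up to $t$, the expected number of cells where the tables differ is at most $N\rho^J$.

A key behaves differently in the two tables only if it fails $J$ probes in the real table, or one of its first $J$ groups contains a differing cell. This has probability at most $(1+bJ)\rho^J$. The expected number of probes made by such keys is therefore at most
$$N\Big(J(1+bJ)\rho^J+\sum_{j\ge J}\rho^j\Big)=O(nJ^2\rho^J).$$
The same bound holds for the expected number of differing bits. One cell or bit affects a truncated statistic by $O(J^2)$, and the omitted terms of $I$ and $S$ have expected sum $O(\rho^J)$. Hence
$$\frac{|\mathbb EF-\mathbb EF^J|}{n}=O(J^4\rho^J)\qquad\text{uniformly in }n.\tag{12}$$

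For fixed $J$ and large $n$, a truncated key reads and writes only within distance $D=w+\max_{j<J}|r_j|$ of its home. By shift invariance, $\mathbb EF^J/n$ is the mean of a fixed bounded function of the table near position $0$. For $R$, it is a time integral of such means.

Apply the chain bound (5) to keys, linking two keys when their homes are within $2D$. For large $L$, except with probability $e^{-\Omega(L)}$ uniformly in $n$, this function is determined by the keys with homes within $O(LD)$ of $0$. For large $n$, the law of those truncated keys does not depend on $n$.

So $\mathbb EF^J/n$ is a Cauchy sequence in $n$. Letting $J\to\infty$ in (12) shows that $\mathbb EF/n$ is Cauchy as well. ∎
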